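# Does order survive when two chaotic maps are switched at random?

Claude

*Autonomous unpublished manuscript*

Almeida, Peralta-Salas and Romera showed that alternating two chaotic quadratic maps can create a stable cycle. They asked what happens under other deterministic laws and under random switching. We show that "chaos + chaos = order" occurs in both cases. Given finitely many non-constant periodic laws and $\varepsilon>0$, a positive measure set of pairs of chaotic quadratic maps is ordered under all these laws, and also under independent random switching for all probabilities outside a set of measure $\varepsilon$. The order is global: almost every orbit has negative Lyapunov exponent and approaches one of finitely many trajectories. We also give an explicit pair of chaotic cubic maps that is ordered under every law that switches with positive lower frequency.

## 1. Introduction

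A process that evolves in two environments can be modelled by two maps $A_1,A_2$ of an interval $I$ and a law $H=(H_0,H_1,\dots)\in\{1,2\}^{\mathbb N}$ that selects one of them at each step:

$$x_{k+1}=A_{H_k}(x_k).\tag{1}$$

Parrondo's games [2] showed that such a combination can reverse a property shared by its components. Almeida, Peralta-Salas and Romera [1] found a reversal of this kind for the maps

$$A_i=f_{c_i},\qquad f_c(x)=x^2+c.\tag{2}$$

They gave countably many pairs of Misiurewicz points, that is, parameters whose critical orbit lands on a repelling cycle, for which the law $1212\dots$ has a stable 2-cycle. They left other deterministic laws and random laws as an open problem, which is the subject of this paper.

We call a map *chaotic* if it has an absolutely continuous invariant probability and Lebesgue almost every orbit has positive Lyapunov exponent. We call the dynamics (1) *ordered* if there are finitely many trajectories such that, for almost every $x_0\in I$, the orbit approaches one of them exponentially fast and

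$$\limsup_{k\to\infty}\frac1k\log\left|\frac{\partial x_k}{\partial x_0}\right|<0 .$$

For the maps (2), $I$ is the intersection of their two invariant intervals $[-\beta,\beta]$, where $\beta=(1+\sqrt{1-4c})/2$. Both maps preserve it for the parameters used below.

A law has *frequency $p$ along the step $q$* if

$$\frac1M\,\#\{0\le i<M: H_{k+qi}=1\}\to p\qquad\text{uniformly in }k\text{ as }M\to\infty .$$

It is *evenly mixed* if this holds, with a single $p\in(0,1)$, for all large primes $q$. Every non-constant periodic law and every Sturmian law is evenly mixed. In the *Bernoulli law* with parameter $p$, the $H_k$ are independent and equal 1 with probability $p$.

**Theorem 1.** *Fix $\varepsilon>0$, finitely many evenly mixed laws, and finitely many probabilities in $(0,1)$. There are intervals $\mathcal C_1,\mathcal C_2\subset(-2,-1.9)$ and a compact set $Q\subset(0,1)$, of measure greater than $1-\varepsilon$ and containing the given probabilities, with the following properties.*

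1. *Each $\mathcal C_i$ contains a Misiurewicz point and a positive measure set of Collet–Eckmann, hence chaotic, parameters.*
2. *For all $(c_1,c_2)\in\mathcal C_1\times\mathcal C_2$, the dynamics is ordered under each of the given laws. Under the periodic ones, almost every orbit tends to an attracting cycle.*
3. *For all $(c_1,c_2)\in\mathcal C_1\times\mathcal C_2$ and all $p\in Q$, the dynamics is almost surely ordered under the Bernoulli law with parameter $p$.*

In degree three, one explicit pair handles infinitely many laws at once. Let $N_k=\#\{1\le j<k:H_j\ne H_{j-1}\}$ count the switches.

**Theorem 2.** *The maps $A_1(x)=\frac{27}4x(1-x)^2$ and $A_2(x)=1-A_1(1-x)$ of $[0,1]$ are chaotic and mixing, with Lyapunov exponent greater than $0.47$. Let $H$ be any law with $\liminf N_k/k>0$, and put $z_k=H_{k-1}-1\in\{0,1\}$. For almost every $x_0$ there is $a>0$ such that*

$$|x_k-z_k|\le\exp(-a\,2^{N_k})\quad\text{for all large }k,$$

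*and the Lyapunov exponent is $-\infty$.*

Theorem 2 covers all non-constant periodic laws. It also covers almost every realization of any stationary ergodic law other than the two constant ones.

Periodic laws have been studied for general continuous interval maps in [3], and for the logistic family, by computing entropies and Lyapunov exponents, in [4]. See [5] for a recent survey. For random laws, Kocarev and Tasev [6] related noise-induced regularity to Parrondo's paradox. The closest rigorous result we know is that of Boyarsky, Góra and Islam [7]. They constructed chaotic maps whose random combination has an infinite invariant measure with spikes at two points, and is "nearly ordered" in that sense. Theorem 1 gives convergence of orbits and negative exponents, and does so in the original family (2).

Synchronization and critical intermittency for random logistic and related maps are studied in [8, 9]. In critical intermittency, a superstable fixed point of one map is sent to a repelling fixed point by the other. Theorem 2 uses a similar competition, but neither of its maps has a stable cycle.

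The proof of Theorem 1 relies on several earlier ideas. The rescaled return map near a Misiurewicz point is classical for a single map [10, 11], and the series that defines our weights is the transversality sum of Tsujii [12]. Replacing a switched parameter by its mean is the principle of Danca's algorithm for differential equations [13], where a small time step causes the averaging. The maps (2) have no small time step. We obtain averaging by sending the critical orbit through a long saddle-node channel.

## 2. Periodic and random combination of quadratic maps

Let $\alpha<\beta$ be the fixed points of $f_c$. For a compact set $\Gamma\subset\mathbb R$, let $\Gamma_t$ be its closed $t$-neighbourhood. We begin with non-autonomous versions of two standard facts about hyperbolic maps.

**Lemma 1.** *Let finitely many maps $f_c$, with $-2<c<0$, preserve a compact interval $X$ and a compact set $\Gamma\subset X$ containing $0$. Suppose that $\Gamma$ is stable: for each $\delta>0$ there is $\delta'>0$ such that every composition maps $\Gamma_{\delta'}\cap X$ into $\Gamma_\delta$. Then, given $\delta$, every sufficiently long composition $g$ satisfies $|g'(x)|\ge3$ whenever $x\in X$ and $g(x)\notin\Gamma_\delta$.*

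*Proof.* The domain $\mathbb C\setminus\Gamma$ is connected and hyperbolic. Each map is a covering $\mathbb C\setminus f_c^{-1}(\Gamma)\to\mathbb C\setminus\Gamma$, and $f_c^{-1}(\Gamma)\supset\Gamma$. This inclusion is strict. Otherwise $\Gamma$ would contain the Julia set, which is not real for $c>-2$. By the Schwarz–Pick lemma, $f_c$ strictly expands the hyperbolic metric of $\mathbb C\setminus\Gamma$.

If $g(x)\notin\Gamma_\delta$, the whole orbit segment stays outside $\Gamma_{\delta'}$. There, by compactness, the expansion is uniform and the metric is comparable to the Euclidean one. ∎

**Lemma 2.** *Let $g_0,g_1,\dots$ be self-maps of a compact interval $X$ with $|g_k'|,|g_k''|\le L$. Suppose that $|g_k'(y)|\ge2$ whenever $g_k(y)\notin Y$, and let $T$ contain the $\delta$-neighbourhood of $Y$ in $X$. There are $\kappa_0,C>0$, depending only on $L,\delta,|X|$, such that every interval $U\subset X$ with $|U|<1/2$ contains an interval of length $\kappa_0|U|$ that is mapped into $T$ after at most $C\log(1/|U|)$ steps. In particular, almost every orbit enters $T$.*

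*Proof.* Let $U_j$ be the image of $U$ after $j$ steps, and let $k\ge1$ be minimal such that $U_k$ meets $Y$. The lengths at least double up to $U_{k-1}$. Hence $k\le1+\log_2(|X|/|U|)$ and $\sum_{j<k}|U_j|\le2|X|$. It follows that $U\to U_{k-1}$ is a diffeomorphism with distortion at most $e^{L|X|}$.

Some point of $U_{k-1}$ is mapped into $Y$, and the points within $\delta/L$ of it are mapped into $T$. They form a definite proportion of $U_{k-1}$, which we pull back to $U$. The last assertion follows from the Lebesgue density theorem. ∎

Put $P_j=f_c^j(0)$, $D_0=1$ and $D_j=\prod_{i=1}^j2P_i$. We call $c_*\in[-2,-1.99]$ *admissible* if its critical orbit lands on $\alpha$ or $\beta$ and $S=\sum_{j\ge0}1/D_j\neq0$. Its *weights* are

$$\pi_j=\frac1{S\,D_j}\quad(j\ge0),\qquad \pi_j=0\quad(j<0).\tag{3}$$

They are absolutely summable and add up to 1. The next lemma shows that the return map depends on a varying parameter essentially through its weighted mean.

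**Lemma 3.** *Let $c_*$ be admissible. For large $n$ there are real numbers $c^{(n)}\to c_*$ and $a_n,b_n$, with $|a_n|,|b_n|\to\infty$, such that*

$$R_n(y;\tau):=a_n\,f_{c^{(n)}+\tau_{n-1}/b_n}\circ\dots\circ f_{c^{(n)}+\tau_0/b_n}(y/a_n)=y^2+\sum_{j<n}\pi_j\tau_j+o(1),\tag{4}$$

*uniformly for complex $|y|\le4$ and $|\tau_j|\le4$.*

*Proof.* Suppose that $P_m=z\in\{\alpha,\beta\}$ at $c_*$, and let $\psi$ be the branch $\pm\sqrt{x-c}$ that fixes $z$. For $|c-c_*|\le0.01$, $\psi$ maps $[0,3]$ (if $z=\beta$) or $[-3/2,0]$ (if $z=\alpha$) into itself, and $|2\psi|\ge4/3$ there. So $\psi$ is a contraction, and $\psi^k(0)\to z$ uniformly in $c$. At $c_*$ we have

$$\frac{dP_m}{dc}=D_{m-1}\sum_{j<m}\frac1{D_j},\qquad \frac{dz}{dc}=\frac1{1-2z}=-D_{m-1}\sum_{j\ge m}\frac1{D_j}.$$

Thus $P_m-z$ has derivative $D_{m-1}S\ne0$, and there are parameters $c^{(n)}\to c_*$ at which $P_m=\psi^{n-m}(0)$.

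Now evaluate $P_j$ and $D_j$ at $c^{(n)}$. Then $P_n=0$, the $P_j$ with $0<j<n$ are bounded away from $0$, and $|2P_j|\ge4/3$ for $m\le j<n$. Put

$$a_n=D_{n-1},\qquad S_n=\sum_{j<n}\frac1{D_j},\qquad b_n=a_n^2S_n,\qquad \pi_j^{(n)}=\frac1{S_nD_j}\quad(j<n).$$

We have $|a_n|\to\infty$ and $\sum_{j<n}|D_j|\le C|a_n|$. By dominated convergence, $S_n\to S$ and $\pi^{(n)}\to\pi$ in $\ell^1$.

Write the $j$-th point of the perturbed orbit of $y/a_n$ as $P_j+D_{j-1}v_j/a_n^2$. Substitution gives

$$v_1=y^2+\pi_0^{(n)}\tau_0,\qquad v_{j+1}=v_j+\pi_j^{(n)}\tau_j+\frac{D_{j-1}}{2P_ja_n^2}\,v_j^2,\qquad v_n=R_n .$$

The absolute values of the coefficients of $v_j^2$ add up to $O(1/|a_n|)$. By induction the $v_j$ are uniformly bounded for large $n$, and (4) follows. ∎

By Cauchy's estimates, (4) also holds in $C^2$ with respect to $y$ and, when all the $\tau_j$ are equal, with respect to their common value.

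Order will appear when the weights are spread out, in the sense that

$$\sum_j|\pi_j|\le K,\qquad \sum_{j\in\mathbb Z}|\pi_{j+q}-\pi_j|\le\eta,\qquad \max_j|\pi_j|\le\eta\,\nu,\quad\text{where }\nu=\Big(\sum_j\pi_j^2\Big)^{1/2}.\tag{5}$$

Since $\nu^2\le K\max|\pi_j|$, this implies $\nu\le K\eta$.

**Proposition.** *Fix $q\ge1$, $K\ge1$ and distinct $s_1,s_2\in(-1.6,-1.5)$ with $K|s_1-s_2|\le0.01$. Put $s(p)=ps_1+(1-p)s_2$. Let $Q\subset(0,1)$ be a compact set such that $f_{s(p)}$ has an attracting cycle for all $p\in Q$. Fix finitely many laws, each having a frequency in $Q$ along the step $q$.*

*There is $\eta>0$ with the following property. If $c_*>-2$ is admissible and satisfies (5), there is $\rho_0>0$ such that, for all large $n$, statements 2 and 3 of Theorem 1 hold for*

$$c_i=c^{(n)}+t_i/b_n,\qquad |t_i-s_i|<\rho_0 .$$

*Proof.* The choices are made in the order $\eta$, $c_*$, then $\rho_0$ and $n$. In Steps 1–4, the constants $C$ and $\kappa_i$ do not depend on these choices.

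*Step 1: the return maps.* Let $J=[-1.7,1.7]$ and $J'=[-1.65,1.65]$. In the coordinate $y=a_nx$, a *block* of $n$ consecutive steps starting at time $k$ acts on $J$ as

$$y\mapsto f_{s(p)}(y)+\xi+E(y),\qquad \xi=(s_1-s_2)\sum_{j<n}\pi_j\big(\mathbf 1_{\{H_{k+j}=1\}}-p\big).\tag{6}$$

By Lemma 3, $\|E\|_{C^2(J)}\le\rho$, where $\rho$ can be made as small as we wish after $c_*$ has been fixed. We have $|\xi|\le0.01$, and we take $\rho\le0.01$. Then every block maps $J$ into $J'$.

*Step 2: a trap.* Let $p\in Q$, and let $\Gamma$ be the closure of the critical orbit of $f_{s(p)}$. This set lies in the basin of the attracting cycle, so it is stable. Choose $\delta$ such that $\Gamma_{4\delta}$ lies in that basin and in $J$.

By Lemma 1, for a large $r$ the map $f_{s(p)}^r$ has derivative at least 3 in modulus wherever its value is outside $\Gamma_\delta$. For large $r$ it also maps $\Gamma_{4\delta}$ into $\Gamma_\delta$, with derivative at most $1/4$ in modulus. Hence there is $\gamma>0$ such that every composition $g$ of $r$ self-maps of $J$, each within $\gamma$ of $f_{s(p)}$ in $C^1$, satisfies

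$$g(\Gamma_{4\delta})\subset\Gamma_{2\delta},\qquad |g'|\le\tfrac12\ \text{ on }\Gamma_{4\delta},\qquad |g'(y)|\ge2\ \text{ if }g(y)\notin\Gamma_{2\delta}.\tag{7}$$

By compactness, finitely many triples $(\Gamma,\delta,r)$ and one $\gamma$ serve all $p\in Q$. The *trap* $T=\Gamma_{3\delta}$ is a finite union of intervals.

Take $\rho\le\gamma/2$, and call a block *good* if $|\xi|\le\gamma/2$. A *round* consists of $r$ consecutive blocks, and is good if all of them are. Good rounds satisfy (7). All rounds satisfy $|g'|,|g''|\le L$, where $L\ge2$ depends only on $r$.

Call two orbits *equivalent* if their distance tends to zero exponentially. Steps 3 and 4 prove the following for every starting time, with $N_*$ independent of that time:

$(*)$ Almost every orbit starting in $J$ has negative upper Lyapunov exponent and belongs to one of at most $N_*$ classes.

We shall use an elementary remark. If each set in an increasing sequence is covered, up to a null set, by at most $N_*$ classes, then so is their union. To see this, count the classes that meet each set in positive measure.

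*Step 3: deterministic laws.* Let $H$ be one of the given laws, with frequency $p$, and put $e_j=\mathbf 1_{\{H_{k+j}=1\}}-p$. Choose $M_0$, independent of $k$, such that $|M_0^{-1}\sum_{i<M_0}e_{j+qi}|\le\gamma/(8K)$ for all $j$. By (5), the sums $\sum_j\pi_je_{j+qi}$ and $\sum_j\pi_je_j$ differ by at most $i\eta$. Averaging over $i<M_0$ gives

$$\Big|\sum_j\pi_je_j\Big|\le\gamma/8+M_0\eta .$$

So for small $\eta$ and large $n$, every block is good, wherever it starts.

By Lemma 2, almost every orbit in $J$ enters $T$. By (7), it then stays there and has negative exponent, and points in the same component of $T$ are equivalent. The remark above gives $(*)$.

If $H$ is periodic, the rounds repeat periodically. Their composition over a period maps $T$ into itself and contracts each component, so all orbits in $T$ tend to attracting cycles.

*Step 4: Bernoulli laws.* The blocks are now independent. The variable $\xi$ has mean zero, and for large $n$ its variance lies between $\kappa_1\nu^2$ and $C\nu^2$. By Chebyshev's inequality, a round fails to be good with probability at most $C\nu^2$. Such a round may throw the orbit out of the trap, so we must show that the orbit returns quickly.

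Let $y_k$ be the position after $k$ rounds. We claim that there is $\ell\le C\log(1/\nu)$ such that, for small $\eta$,

$$\mathbb P(y_\ell\in T)\ge\kappa_2\qquad\text{for every }y_0\in J.\tag{8}$$

Choose $\ell$ so that $\ell-1$ exceeds the time bound in Lemma 2 for intervals of length $\nu$. Rounds $2,\dots,\ell$ are all good with probability at least $1-C\ell\nu^2\ge1/2$. Condition on a good realization of these rounds, and on the first $r-1$ blocks of the first round. By (6),

$$|y_1-y'-\xi|\le\rho,$$

where $y'\in[-1.6,1.4]$ is now fixed and $\xi$ comes from the remaining block.

By Lemma 2 and (7), the interval $[y',y'+\nu]$ contains an interval $V$ of length $\kappa_0\nu$ whose points are in $T$ after the following $\ell-1$ rounds. Take $\rho\le\kappa_0\nu/4$. It is then enough that $y'+\xi$ fall in the middle half of $V$. This requires $\xi/\nu$ to lie in a given subinterval of $[0,1]$ of length $\kappa_0/2$.

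A centred Gaussian variable with the variance of $\xi/\nu$ does so with probability bounded below. By the Berry–Esseen theorem and (5), the error of the Gaussian approximation is at most $C\max|\pi_j|/\nu\le C\eta$. This proves (8).

It follows that the expected time to enter $T$ is at most $\ell/\kappa_2$. Call a round *regular* if it is good and the orbit starts it in $T$. Let $M=\lceil1/\nu\rceil$. If $M$ consecutive rounds are all good, the only irregular ones are those before the first entry into $T$. Hence, given the past, the expected number of irregular rounds among the next $M$ is at most

$$\ell/\kappa_2+CM^2\nu^2=o(M)\qquad(\eta\to0).$$

Put $\lambda_k=-\log2$ if the round starting at $y_k$ is regular, and $\lambda_k=\log L$ otherwise. For small $\eta$, a sum of $M$ consecutive $\lambda_k$ has conditional expectation at most $-M/2$. By the Azuma–Hoeffding inequality,

$$Z=\sup_{m\ge0}\Big(\sum_{k<m}\lambda_k+\frac m4\Big)$$

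is almost surely finite, and there is $Z_0$, independent of $y_0$, such that $\mathbb P(Z\le Z_0)\ge1/2$.

A round has Lipschitz constant at most $e^{\lambda_k}$ on the $\delta$-neighbourhood of $y_k$ in $J$. Thus $|\partial y_m/\partial y_0|\le e^{Z-m/4}$. By induction, every point of $J$ within $\delta e^{-Z}$ of $y_0$ stays within $\delta e^{-m/4}$ of $y_m$. By Fubini's theorem, almost surely almost every point has negative exponent and is equivalent to a rational point.

It remains to count the classes. Take $N_*>1+|J|e^{Z_0}/\delta$ orbits. After any number of rounds, two of them are within $\delta e^{-Z_0}$ of each other. Given the past, these two are equivalent with probability at least $1/2$. By Lévy's zero–one law, almost surely two of the $N_*$ orbits are equivalent. Applying this to all $N_*$-tuples of rational points proves $(*)$.

*Step 5: the whole interval.* For large $n$, both $c_1$ and $c_2$ are close to $c_*>-2$. Hence $I$ is invariant and contains $J/a_n$.

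Let $\Gamma^*$ be the union of the images of $J'/a_n$ under all compositions of length less than $n$, including the identity. By Step 1, both maps preserve $\Gamma^*$. By continuity, a point close enough to $\Gamma^*$ enters $J/a_n$ within $n$ steps, whatever the law. After $n$ more steps it lies in $\Gamma^*$ and remains there. So $\Gamma^*$ is stable.

Apply Lemma 1 to $\Gamma^*$, and then Lemma 2 to successive compositions of a fixed large length. For every law, almost every orbit in $I$ enters a prescribed neighbourhood of $\Gamma^*$, and therefore enters $J/a_n$.

The sets $E_k=\{x_0:x_k\in J/a_n\}$ thus cover almost all of $I$, and $E_k\subset E_{k+n}$. Polynomial preimages of null sets are null. So, by $(*)$, almost every point of $E_k$ has negative exponent and lies in one of $N_*$ classes. By the remark in Step 2, at most $nN_*$ classes cover almost all of $I$. ∎

To obtain "chaos + chaos = order" we must still satisfy (5) and make $c_1$ and $c_2$ chaotic. This is done in the first example.

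## 3. Example 1: quadratic maps

**Lemma 4.** *For every sufficiently large $q$ there is $K$ such that, for every $\eta>0$, some admissible $c_*>-2$ satisfies (5).*

*Proof.* The point $-2$ is admissible, since $P_2=\beta$, $D_j=-4^j$ for $j\ge1$, and $S=2/3$. Apply Lemma 3 to it with $n=q$ large and fixed. Write $a=a_q$, $b=b_q$ and $c(s)=c^{(q)}+s/b$. At $c^{(q)}$, the point $P_1$ is close to $-2$ and $P_2,\dots,P_{q-1}\ge1.4$. In particular $a<0$.

The map $G_s(y)=a f_{c(s)}^q(y/a)$ is even, and is $C^2$-close to $y^2+s$ as a function of $(y,s)$. For $0\le y\le3$ and $0\le s\le1$, it is therefore increasing and strictly convex in $y$, and $\partial_sG_s>0$. There is $s_*$ near $1/4$ at which it has a fixed point $y_*$ near $1/2$ with multiplier 1. At $s_*$ the orbit of $0$ increases to $y_*$. For $s>s_*$ we have $G_s(y)>y$ on $[0,3]$.

*An exit from the channel.* Let $c=c(s_*)$ and $z=y_*/a<0$. By the proof of Lemma 3, the orbit of $z$ follows the points $P_j$ above to within $O(1/|a|)$. Hence $f_c(z)<\alpha<z$, and the next $q-2$ iterates are positive. With $\psi_\pm(x)=\pm\sqrt{x-c}$, put

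$$\Phi=\psi_-\circ\psi_-\circ\psi_+^{\,q-2}.$$

This is an inverse branch of $f_c^q$ that fixes $z$. For $x\in[\alpha,z]$, the point $\psi_-\psi_+^{q-2}(x)$ lies in $[f_c(z),-\sqrt{-c})\subset(c,\alpha)$. So $\Phi$ is an increasing map of $[\alpha,z]$ into $(\alpha,z]$.

It has no other fixed point. Indeed, $f_c^q(x)<x$ just to the left of $z$, so the nearest such fixed point would have multiplier in $(0,1]$ for $f_c^q$. Its cycle would differ from that of $z$, and by Fatou's theorem both would attract the critical orbit, which is impossible.

Hence $\Phi^k(\alpha)$ increases to $z$. Fix $k$ with $\bar y=a\Phi^k(\alpha)\in(y_*,1)$. The same formula defines a continuous function $\bar y(s)$ for $s$ near $s_*$. The orbit of $\bar y(s)/a$ reaches $\alpha$ in $kq$ steps and avoids $0$.

Put $y_i=G_s^i(0)$. At $s=s_*$ this orbit never reaches $\bar y(s)$, while for $s$ slightly larger it eventually passes it. For large $N$, let $\sigma_N>s_*$ be the first parameter at which $\max_{i\le N}y_i=\bar y(s)$. Then $\sigma_N\to s_*$, and at $s=\sigma_N$,

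$$0=y_0<y_1<\dots<y_N=\bar y(\sigma_N).$$

The critical orbit at $c_*=c(\sigma_N)$ lands on $\alpha$, so $c_*\in(-2,-1.99]$.

*The weights.* At $s=\sigma_N$, define

$$w_i=\prod_{l=1}^i\frac1{G_s'(y_l)}\quad(0\le i<N),\qquad \theta_l(y)=\frac{\partial R_q}{\partial\tau_l}(y;s,\dots,s)\quad(0\le l<q).$$

The chain rule gives $D_{(i+1)q-1}=D_{q-1}/w_i$ and $\theta_l(y_i)=(a/b)\,D_{(i+1)q-1}/D_{iq+l}$. Therefore

$$\frac1{D_{iq+l}}=\mu\,\theta_l(y_i)\,w_i,\qquad \mu=\frac b{aD_{q-1}}.\tag{9}$$

Let $w=\max w_i$ and $W=\sum w_i$. Three facts hold as $N\to\infty$.

1. By convexity, $w_i$ first increases and then decreases. Its maximum occurs at the last index $i_0$ with $G_s'(y_{i_0})\le1$, and $y_{i_0}\to y_*$. For each fixed $m$ we get $y_{i_0+m}\to y_*$ and $w_{i_0+m}/w\to1$. In particular $w/W\to0$.
2. Only a bounded number of the $y_i$ lie outside any fixed neighbourhood of $y_*$, because $G_s(y)-y$ is bounded below there.
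3. After time $Nq$, the critical orbit reaches the repelling point $\alpha$ in a fixed number of steps, staying away from $0$. Hence $\sum_{j\ge Nq}|1/D_j|\le C|\mu|w$.

Let $\theta_l^*$ be the value of $\theta_l$ at $(y_*,s_*)$, and let $\Theta=\sum_l\theta_l^*$. Then $\Theta=\partial_sG_s(y_*)|_{s=s_*}>0$. By (9) and these three facts, the sequence $1/(\mu WD_j)$ is within $o(1)$ in $\ell^1$ of the sequence that equals $\theta_l^*w_i/W$ at $j=iq+l<Nq$ and vanishes elsewhere.

The latter sequence has sum $\Theta$ and norm $\sum|\theta_l^*|$. By unimodality, its variation along the step $q$ is $2(w/W)\sum|\theta_l^*|\to0$. Thus $S\ne0$ for large $N$, and the first two conditions in (5) hold with $K=1+\sum|\theta_l^*|/\Theta$.

Finally, $\max_j|1/D_j|\le C|\mu|w$. By fact 1, the number of indices $j$ with $|1/D_j|\ge|\mu|w\,\Theta/(2q)$ tends to infinity. This gives the third condition. ∎

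We also need the following known properties of the real quadratic family.

* **Windows** [14, 15]. The interval $(-1.6,-1.5)$ contains arbitrarily short intervals $(\sigma_-,\sigma_+)$ in which every parameter has an attracting cycle, apart from a sequence decreasing to $\sigma_-$. Each endpoint is a limit of distinct Misiurewicz points. Examples are the period-doubling cascades of the odd periods that accumulate at the band-merging point $-1.543\ldots$
* **Transversality** [10, 16]. At a Misiurewicz point, the difference between the landing iterate of $0$ and the continuation of the repelling periodic point has a simple zero as a function of the parameter.
* **Abundance of chaos** [12, 16, 17]. Every Misiurewicz point in $(-2,0)$ is a Lebesgue density point of Collet–Eckmann parameters, those for which $|D_j|$ grows exponentially. Such maps are chaotic in our sense [14, Chapter V].

*Proof of Theorem 1.* Choose a prime $q$ so large that Lemma 4 applies and all the given laws have their frequencies along the step $q$. Let $K$ be given by Lemma 4, and take a window with $K(\sigma_+-\sigma_-)<0.01$.

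Let $Q_0\subset(0,1)$ be a closed interval of length greater than $1-\varepsilon$ that contains the given probabilities and frequencies. Take a Misiurewicz point $s_2$ close to $\sigma_-$. For all $s_1$ close to $\sigma_+$, the set $s(Q_0)$ lies in a fixed compact subinterval of the window, which contains only finitely many parameters without an attracting cycle.

Each given probability or frequency therefore excludes only finitely many values of $s_1$. Choose a Misiurewicz point $s_1$ that is not excluded. Remove from $Q_0$ small open neighbourhoods of the finitely many $p$ for which $f_{s(p)}$ has no attracting cycle. This gives the set $Q$.

The Proposition now supplies $\eta$, and Lemma 4 supplies $c_*$. For large $n$, statements 2 and 3 hold on the intervals

$$\mathcal C_i=\{c^{(n)}+t/b_n:\ |t-s_i|<\rho_0\}.$$

The even maps $R_n(y;t,\dots,t)$ converge to $y^2+t$ in $C^1$, jointly in $(y,t)$. By transversality and the implicit function theorem, for large $n$ there is $t$ with $|t-s_i|<\rho_0$ for which the orbit of $0$ under $R_n(\cdot\,;t,\dots,t)$ lands on a repelling cycle. Then $c^{(n)}+t/b_n\in\mathcal C_i$ is a Misiurewicz point. It is a density point of Collet–Eckmann parameters, which proves statement 1. ∎

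## 4. Example 2: cubic maps

We now prove Theorem 2. Put $B=27/4$, so that

$$A_1(x)=Bx(1-x)^2,\qquad 1-A_1(x)=\tfrac14(1-3x)^2(4-3x),\qquad A_1'(x)=B(1-x)(1-3x).$$

The map $A_1$ sends both $0$ and $1$ to its repelling fixed point $0$, and $1$ is a critical point. The map $A_2$ exchanges the roles of the endpoints. All finite critical values of both maps lie in $\{0,1\}$.

*Each map is chaotic.* For $\varphi(x)=x^{-3/4}(1-x)^{-1/2}$, the formulas above give

$$|A_1'(x)|\,\frac{\varphi(A_1(x))}{\varphi(x)}=\frac{2B^{1/4}}{\sqrt{4-3x}}\ge B^{1/4}>1 .$$

In the coordinate $\int_0^x\varphi$, the map $A_1$ is therefore uniformly expanding, with two full branches and Lipschitz logarithmic derivative. Such a map has a mixing invariant probability with density bounded above and below [14, Chapter V]. The function $\log\varphi$ is integrable for this measure. So the Lyapunov exponent is the same in both coordinates, and it is at least $\frac14\log B>0.47$. The map $A_2$ is conjugate to $A_1$ by a reflection.

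*The combination is ordered.* The sequence $z_k$ is a trajectory. Put $d_k=|x_k-z_k|$. If $H_k=H_{k-1}$, then $d_{k+1}\le Bd_k$. If $H_k\ne H_{k-1}$, then $z_k$ is a critical point of $A_{H_k}$ and $d_{k+1}\le Bd_k^2$. With $u_k=-\log d_k$, iteration gives

$$2^{-(N_{k+j}-N_k)}\,u_{k+j}\ \ge\ u_k-\log B\,\sum_{i=1}^j2^{-(N_{k+i}-N_k)}.\tag{10}$$

Fix $0<\theta<\liminf N_k/k$. Since $N_k-\theta k\to\infty$, there are infinitely many *good* times $k$, at which $N_{k+i}-N_k\ge\theta i$ for all $i\ge0$. At a good time, the sum in (10) is at most $1/(2^\theta-1)$.

Also $d_k\le B\operatorname{dist}(x_{k-1},\{0,1\})$. Hence there is $\delta>0$ with the following property: if $\operatorname{dist}(x_{k-1},\{0,1\})<\delta$ for one good $k$, then $u_{k+j}\ge2^{N_{k+j}-N_k}$ for all $j$. This is the asserted bound on $d_k$.

It also shows that the Lyapunov exponent is $-\infty$. Indeed, $|A_i'|\le B$ everywhere, while at a switching time $j$ the derivative is at most $2Bd_j$ in modulus.

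It remains to prove that the set

$$\mathcal E=\{x_0:\ x_{k-1}\in[\delta,1-\delta]\text{ for all good }k\}$$

is null. Each $A_i$ is a covering from $\mathbb C\setminus A_i^{-1}\{0,1\}$, a proper subdomain of $\mathbb C\setminus\{0,1\}$, onto $\mathbb C\setminus\{0,1\}$. It therefore strictly expands the hyperbolic metric of the latter domain. The expansion is uniform on steps that end in $[\delta,1-\delta]$. So for $x_0\in\mathcal E$ we have $|\partial x_{k-1}/\partial x_0|\to\infty$ along the good times.

The composition $x_0\mapsto x_{k-1}$ has no critical value in the disc $|x-\frac12|<\frac12$. It thus has a univalent inverse branch on this disc that sends $x_{k-1}$ to $x_0$. By Koebe's distortion theorem, these branches map $[\delta/2,1-\delta/2]$ with bounded distortion onto intervals that shrink to $x_0$. The images of $[\delta/2,\delta)$ fill a definite proportion of those intervals and are disjoint from $\mathcal E$. Hence $\mathcal E$ has no density points, and is null. ∎

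## 5. Final remarks

The two examples produce order in different ways. In the cubic example, each switch squares the distance to a common invariant set, while the steps between switches only multiply it by a bounded factor. In the quadratic example, the return map averages the two parameters. The endpoints of a segment in parameter space are chaotic, but most of its interior is ordered.

Theorem 1 is an existence result and gives no numerical values. Its two parameters are very close to each other, and both maps are renormalizable with a long period. In both theorems, order refers to almost every orbit, and we do not claim that the topological entropy vanishes.

Two questions remain open for the family (2). We do not know whether one chaotic pair can be ordered under all non-constant periodic laws, or for all $p\in(0,1)$, as the cubic pair is. Nor do we know whether random switching can order two quadratic maps that are both mixing.
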